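\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{case}{}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathcal C}
\newcommand{\PX}{\mathcal P(X)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}

\title{The problem of Horn and Tarski\\ for Maharam algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC a Maharam algebra of cardinality continuum which is not $\sigma$-bounded cc. More generally, no ordinal bounds the antichain ranks needed to witness that Maharam algebras are $\sigma$-finite cc.
\end{abstract}

The two chain conditions of Horn and Tarski \cite{HT} can be described by means of a rank.

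\begin{definition}
Let $P$ be a subset of an ordering. If $P$ contains an infinite antichain, put $\rk P=\infty$, a value above all ordinals. Otherwise put $\rk P=\rho(\emptyset)$, where for finite antichains $C\subseteq P$
$$\rho(C)=\sup\{\rho(C')+1: C'\text{ is a finite antichain and }C\subsetneq C'\subseteq P\}.$$
An ordering is
\begin{itemize}
\item[(i)] \emph{$\sigma$-bounded cc} if it is a countable union of sets of finite rank;
\item[(ii)] \emph{$\sigma$-finite cc} if it is a countable union of sets of rank $<\infty$.
\end{itemize}
For a Boolean algebra $\B$ these notions refer to $\B^+=\B\setminus\{0\}$.
\end{definition}

A finite rank is just the largest size of an antichain, so these are the usual notions. Th\"ummel \cite{Th} answered the question of Horn and Tarski by showing that (ii) does not imply (i). Todorcevic \cite{To14} then gave a Borel example. Related orderings and Borel versions of the conditions are studied in \cite{BPT,TX,Xi}.

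As recalled in \cite{Th}, the counterexample had been expected to come from submeasures. A \emph{submeasure} is a monotone subadditive function $\nu:\B\to[0,\infty)$ with $\nu(0)=0$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence. A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure such that $a_n\downarrow0$ implies $\nu(a_n)\to0$. Todorcevic \cite{To04} proved that a complete Boolean algebra is a Maharam algebra if and only if it is weakly distributive and $\sigma$-finite cc.

Talagrand \cite{Ta} constructed a Maharam algebra which is not a measure algebra. Perovi\'c and Veli\v ckovi\'c \cite{PV} obtained examples in which the sets $\{a:\nu(a)\ge\varepsilon\}$ have arbitrarily large countable rank. All these algebras are separable in the metric $\nu(a\triangle b)$, and this makes them even $\sigma$-linked: use the balls $\{a:\nu(a\triangle d)<\nu(d)/2\}$ with $d$ in a countable dense set. To our knowledge the following has remained open (compare the comment on Problem 5.15(c) in \cite{FrP}).

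\medskip
\noindent{\bf Problem.} {\it Is every Maharam algebra $\sigma$-bounded cc?}
\medskip

The answer is negative, and it stays negative for every ordinal bound on the ranks.

\begin{theorem}\label{main}
For every infinite cardinal $\kappa$ there is a Maharam algebra $\B$ with $|\B|\le2^\kappa$ such that, whenever $\B^+=\bigcup_{n<\omega}P_n$, some $P_n$ has rank at least $\kappa^+$. In particular, there is a Maharam algebra of cardinality $\mathfrak c$ which is not $\sigma$-bounded cc.
\end{theorem}

Thus the two conditions of Horn and Tarski differ even for weakly distributive complete algebras. The cardinality $\mathfrak c$ is the least possible, since no infinite complete Boolean algebra is smaller. By contrast, measure algebras of cardinality $\mathfrak c$ are $\sigma$-linked \cite{DS}.

We obtain Theorem \ref{main} by representing a graph in a Maharam algebra. Graphs are symmetric and irreflexive relations.

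\begin{definition}
A sequence $G_0\supseteq G_1\supseteq\dots$ of graphs on a set $X$ is \emph{tame} if for every $k$ and every sequence $(y_j)_{j<\omega}$ in $X$ there are an infinite $J\subseteq\omega$ and an integer $s\geq1$ with the following property. If $x\in X$ and $x\,G_{k+1}\,y_j$ for at least $s$ indices $j\in J$, then $x\,G_k\,y_j$ for all $j\in J$.
\end{definition}

Note that this property passes to infinite subsets of $J$.

\begin{theorem}\label{rep}
Let $(G_k)$ be a tame sequence on $X$. There are a Maharam algebra $\B$ with $|\B|\le(|X|+2)^\omega$ and elements $a_x\in\B^+$, $x\in X$, such that $a_x\wedge a_y=0$ whenever $x\,G_k\,y$ for all $k$.
\end{theorem}

Our graphs borrow from \cite{Th} the idea of stabilizing a partition above a node of a tall tree and treating the $n$-th piece above its $n$-th successor. The submeasure follows the scheme of Roberts \cite{Ro}, Farah \cite{Fa} and Talagrand \cite{Ta}. Thin sets, the selection of disjoint intervals, the hierarchy of levels, weights depending on the number of intervals, and the basic argument for exhaustivity all come from these papers. We replace their finite factors by nonseparable measure spaces, which requires covers that depend on earlier coordinates. We also let the bound in the definition of thinness grow with the level, which removes the need for Talagrand's averaging argument. Talagrand's theorem itself is not used.

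\bigskip

We begin with the graphs. Fix $\kappa$. Let $D$ be the set of nonempty finite strictly decreasing sequences of ordinals below $\kappa^+$, and let $D_\alpha$ consist of those with all terms below $\alpha$. Write $t\sim t'$ if one of $t,t'$ is a proper initial segment of the other.

Let $T$ be the tree of all sequences of length $<\kappa^+$ with terms in $H(\kappa^+)$. Then $T\subseteq H(\kappa^+)$, and $T$ is closed under unions of chains of size at most $\kappa$. We write $u\wedge u'$ for the longest common initial segment of $u,u'\in T$.

For a sequence $x=(t^x_n,v^x_n)_{n<\omega}$ with $t_n^x\in D$ and $v_n^x\in T^{n+1}$ put
$$d_k(x)=(t^x_n,v^x_n\re k)_{n<\omega}\in H(\kappa^+).$$
Here $v\re k=v$ if $k$ exceeds the length of $v$. Let $X$ be the set of those $x$ for which, for every $k$, there is $\sigma_k(x)\in T$ with last term $d_k(x)$ such that
$$v^x_n(k)\supseteq\sigma_k(x)\cat n\qquad\text{for all }n\ge k.$$
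Then $|X|\le2^\kappa$, and for distinct $n,n'\ge k$ we have
\begin{equation}\label{meet}
\sigma_k(x)=v^x_n(k)\wedge v^x_{n'}(k).
\end{equation}
Put $x\,G_k\,y$ if there is $n$ with $v^x_n\re k=v^y_n\re k$ and $t^x_n\sim t^y_n$. The graphs $G_k$ decrease, and whether $x\,G_k\,y$ holds depends only on $d_k(x)$ and $d_k(y)$.

\begin{claim}\label{part}
Let $X=\bigcup_nX_n$ and $0<\alpha<\kappa^+$. There are $n$ and $x_t\in X_n$, $t\in D_\alpha$, such that $t\sim t'$ implies $x_t\,G_k\,x_{t'}$ for all $k$.
\end{claim}
\begin{proof}
Order $T^l$ by coordinatewise extension $\sqsubseteq$. We define when $Q\subseteq T^l$ is \emph{large at} $p\in T^l$. For $l=0$ this means $Q\ne\emptyset$. A set $Q\subseteq T\times T^l$ is large at $p$ if for every $(a,b)\sqsupseteq p$ there are $u\supseteq a$ and $b'\sqsupseteq b$ such that the section $Q_u$ is large at $b'$. Largeness persists when $p$ is extended.

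If $T^l=\bigcup_{i<\kappa}Q^i$ and $p\in T^l$, then some $Q^i$ is large at some extension of $p$. This is clear for $l=0$. Suppose it holds for $l$ and fails for $l+1$. Build an increasing chain $(a_i,b_i)_{i<\kappa}$ above $p$ such that $Q^i_u$ is not large at $b'$ for any $u\supseteq a_i$ and $b'\sqsupseteq b_i$. Let $(a,b)$ be its union. The sets $Q^i_a$ cover $T^l$ and none is large at an extension of $b$, a contradiction.

Now suppose that the claim fails. Then for every $n$ the sets
$$Q^{n,t}=\{v\in T^{n+1}:\text{no }x\in X_n\text{ has }(t^x_n,v^x_n)=(t,v)\},\qquad t\in D_\alpha,$$
cover $T^{n+1}$. Treating the $n$ in turn and taking unions, we find $p\in T^\omega$ and $t_n\in D_\alpha$ such that each $Q^n=Q^{n,t_n}$ is large at $p\re(n+1)$.

We construct $v_n\in Q^n$ by recursion on the coordinate $k$, extending $p$ as we go. At the start of stage $k$ all $v_n\re k$ are known, and for $n\ge k$ the section of $Q^n$ at $v_n\re k$ is large at $p\re[k,n]$. Put $d_k=(t_n,v_n\re k)_{n<\omega}$ and $\sigma_k=p(k)\cat d_k$. For $n=k,k+1,\dots$ in turn, choose $v_n(k)\supseteq\sigma_k\cat n$ and extend $p\re(k,n]$ so that the section of $Q^n$ at $v_n\re(k+1)$ is large at it. At the end of the stage replace each coordinate of $p$ by the union of its successive values.

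Stage $n$ gives $v_n\in Q^n$. Hence $(t_n,v_n)_{n<\omega}$ belongs to $X$ but to no $X_n$, a contradiction.
\end{proof}

\begin{claim}\label{tame}
The sequence $(G_k)$ is tame.
\end{claim}
\begin{proof}
We use two observations.

First, every sequence in $D$ has a subsequence such that any $t$ which is $\sim$-related to two of its terms is related to all of them. This is clear if there is a constant subsequence. Otherwise take a maximal $u$, possibly empty, which is an initial segment of infinitely many terms. Keep infinitely many terms extending $u$ with pairwise different next entries. A $t$ related to two of them is an initial segment of $u$.

Second, let $e$ be a partial function on pairs of integers. Call a value of $e$ \emph{triangular} if it is taken on all three pairs of some triple. By Ramsey's theorem for triples, $e$ has at most one triangular value on a suitable infinite set.

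Fix $k$ and $(y_j)$. If $d_k(y_j)$ is constant on an infinite set $J$, then $s=1$ works. So assume that the $d_k(y_j)$, and hence the $\sigma_k(y_j)$, are pairwise distinct. Say that $x$ is \emph{joined to $y$ at $n$} if $n$ witnesses $x\,G_{k+1}\,y$. If $x\,G_{k+1}\,y_j$ for $s=2(k+17)$ indices, then one of the two cases below occurs. For each case we shrink the index set, independently of $x$, so that the case implies $x\,G_k\,y_j$ for all remaining $j$.

\begin{case}
$x$ is joined to three of the $y_j$ at the same $n$.
\end{case}
By (\ref{meet}), for $i\ne j$ there is at most one $n\ge k$ with $v^{y_i}_n(k)=v^{y_j}_n(k)$. Apply the second observation to this partial function. After that, only finitely many $n$ can occur in the present case. For each of them make $j\mapsto v_n^{y_j}\re(k+1)$ constant or injective, and apply the first observation to $(t_n^{y_j})_j$. Then $x$ is joined at $n$ to every $y_j$.

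\begin{case}
$x$ is joined to $17$ of the $y_j$ at pairwise different $n\ge k$.
\end{case}
For fixed $i\ne j$ put $u_n=v_n^{y_i}(k)$ and $u'_n=v_n^{y_j}(k)$ for $n\geq k$. We check that $u_n\wedge u'_{n'}$ takes at most three values. Let $\sigma=\sigma_k(y_i)$ and $\sigma'=\sigma_k(y_j)$. By symmetry assume $\sigma'\not\subseteq\sigma$. Then $\sigma\cat n$ is comparable with $\sigma'$ for at most one $n=n_0$. For the other $n$ the value is $\sigma\wedge\sigma'$. For $n=n_0$ it is $u_{n_0}\wedge\sigma'$, except for at most one $n'$, namely one with $\sigma'\cat n'\subseteq u_{n_0}$.

List these values as $e_1\{i,j\},e_2\{i,j\},e_3\{i,j\}$ and apply the second observation to $e_1,e_2,e_3$. By (\ref{meet}), on each pair from our $17$ indices one of these functions takes the value $\sigma_k(x)$. Every $3$-coloring of the pairs of a $17$-element set has a monochromatic triple, so $\sigma_k(x)$ is a triangular value of $e_1$, $e_2$ or $e_3$. This leaves at most three possibilities for $d_k(x)$. Each of them determines the set $\{j:x\,G_k\,y_j\}$. Shrink the index set so that it is contained in or disjoint from each of these sets. An $x$ which still falls under the present case is $G_k$-adjacent to some remaining $y_j$, and therefore to all.
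\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{rep}]
Take $\B$ and $(a_x)$ for the sequence just constructed. Suppose that $\B^+=\bigcup_nP_n$ with all ranks below $\kappa^+$, and choose $\alpha<\kappa^+$ above all these ranks. Apply Claim \ref{part} to $X_n=\{x:a_x\in P_n\}$. For $t\in D_\alpha$ the set $C_t=\{a_{x_u}:\emptyset\ne u\subseteq t\}$ is an antichain in $P_n$, and it grows strictly when $t$ is extended. By induction on the last term $\beta$ of $t$ we get $\rho(C_t)\ge\beta$. Hence $\rk P_n\ge\alpha$, a contradiction.
\end{proof}

\bigskip

It remains to prove Theorem \ref{rep}. From now on $(G_k)$ is an arbitrary tame sequence on a set $X$. Put $B_0=3$ and define recursively
\begin{gather*}
c_j=2^j(B_j+2),\qquad b_j=5c_j^2,\qquad N_j=8c_j^2,\qquad B_{j+1}=6b_j,\\
\varepsilon_j=\big(2^jc_j^2\lambda(0,j)\big)^{-1},\qquad \lambda_j=4^{j+1}c_j2^{3c_j/\varepsilon_j}.
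\end{gather*}
Here $\lambda(m,r)=\prod_{m\le j<r}\lambda_j$, which is $1$ if $r\le m$. Note that $c_{j+1}\ge2c_j$.

For $m\ge1$, an \emph{$m$-state} is a $G_{2m-2}$-independent subset of $X$ with at most $c_{m-1}$ elements. Two sets are \emph{$k$-adjacent} if an edge of $G_k$ goes from one to the other. Tameness enters only through the next claim.

\begin{claim}\label{states}
Let $(A_j)_{j<\omega}$ be $m$-states.
\begin{itemize}
\item[(i)] There are an infinite $J$ and $s\geq1$ such that every $m$-state which is $2m$-adjacent to $A_j$ for $s$ indices $j\in J$ is $(2m-1)$-adjacent to $A_j$ for all $j\in J$.
\item[(ii)] The $A_j$ are not pairwise $(2m-1)$-adjacent.
\end{itemize}
\end{claim}
\begin{proof}
We may assume that the $A_j$ have the same size, and we enumerate each of them. For (i), apply tameness with $k=2m-1$ to each position of the enumeration in turn. Multiply the largest of the resulting integers by $c_{m-1}^2$ and use the pigeonhole principle.

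If (ii) fails, Ramsey's theorem gives a subsequence and $x_j,y_j\in A_j$ with $x_j\,G_{2m-1}\,y_i$ for $i<j$. Tameness with $k=2m-2$ yields $x_j\,G_{2m-2}\,y_j$ for some $j$. This is impossible in an $m$-state.
\end{proof}

Identify $\PX$ with $2^X$ and let $\Omega=\PX^\omega$, with points $z=(z_j)_{j<\omega}$. Let $\mu$ denote the fair-coin product measure on $\Omega$ and on each $\PX^m$. Let $\C$ be the algebra of clopen subsets of $\Omega$, and $\C_n$ the subalgebra of sets depending only on $z\re n$. For $Y\in\C$, $h\in\PX^m$ and finite $A\subseteq X$ put
$$Y^h=\{z:h\cat(z_m,z_{m+1},\dots)\in Y\},\qquad [A]_m=\{z:A\subseteq z_m\}.$$
Let $(Y)_n$ be the least member of $\C_n$ containing $Y$. The map $h\mapsto Y^h$ is constant on the pieces of a finite clopen partition of $\PX^m$.

\begin{definition}
An \emph{obstacle} consists of clopen sets $Y\subseteq U$ (the \emph{body} and the \emph{trigger}), a \emph{release time} $r<\omega$ with $U\in\C_r$, a \emph{weight} $w$ and a finite \emph{support}, together with the data of one of four kinds.
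\begin{itemize}
\item[(a)] $Y=U$, $r=j+1$, $w=4^{-j}$. The support is $\{j\}$.
\item[(b)] $Y=\{z\in U:x\in z_j,\ x\notin z_{j+1}\}$ for some $x\in X$, $r\le j$, $w=2^{-j}$. The support is $\{j,j+1\}$.
\item[(c)] $Y=\{z\in U:x,y\in z_j\}$ for some edge $\{x,y\}$ of $G_{2j}$, $r\le j$, $w=\varepsilon_j$. The support is $\{j\}$.
\item[(d)] There are a \emph{level} $l\ge r$ and a nonempty finite family $I$ of pairwise disjoint intervals $[m,n)$ with $l<m<n$. The body is $l$-thin on each of them and lies in $\C_e$, where $e$ is the largest of the $n$. The weight is $2^{-l}+N_l/|I|$ and the support is $\bigcup I$.
\end{itemize}
In (a)--(c) we speak of an obstacle \emph{at} $j$. An \emph{$m$-obstacle} is one which is supported in $[m,\infty)$ and whose body and trigger do not depend on $z\re m$.

\emph{Families} of obstacles are finite and may have repetitions. A family $F$ \emph{has levels $>k$} if this holds for its members of kind (d). We write $\bigcup F$ for the union of the bodies. The \emph{cost} of $F$ at $h\in\PX^m$ is
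$$\|F\|_h=\sum_{F}w\,\lambda(m,r)\,\mu(U^h).$$

For $k<m<n$, a set $Y\in\C$ is \emph{$k$-thin on $[m,n)$} if there are no $h\in\PX^m$, $m$-state $A$ and family $F$ of $m$-obstacles, supported in $[m,n)$ and with levels $>k$, such that
\begin{equation}\label{wit}
\|F\|_h\le b_k\qquad\text{and}\qquad [A]_m\subseteq\bigcup F\cup(Y^h)_n.
\end{equation}
\end{definition}

The last clause refers only to $l$-thinness on intervals $[m',n')$ with $l>k$ and $n'\le n$. So the definition is a recursion on $n-k$.

An obstacle \emph{ends at} $e=1+\max(\text{support})$; its body lies in $\C_e$. It is \emph{active at} $z$ if $z\in U$, and $z$ \emph{avoids} it if $z\notin Y$. If $r\le j$, it contributes $w$ or $0$ to the cost at $z\re j$, according as it is active at $z$ or not. For families of $m$-obstacles the cost at $h\in\PX^m$ does not depend on $h$, and we denote it by $\|F\|_m$.

If $Y$ is $k$-thin on $[m,n)$, then so are its clopen subsets, the sets $(Y)_{n'}$ for $n'\ge n$, and the sections $Y^h$ for $|h|\le m$. This has two consequences.

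First, an obstacle of kind (d) can be \emph{restricted} to a nonempty $I'\subseteq I$. We keep $U,r,l$ and replace $Y$ by $(Y)_{e'}$, where $e'$ is the new end. The body can only grow, and the weight is multiplied by at most $|I|/|I'|$.

Second, taking sections at $h\in\PX^m$ turns an obstacle supported in $[m,\infty)$ into an $m$-obstacle of the same cost at $h$. Therefore:
\begin{itemize}
\item[$(*)$] Let $Y$ be $k$-thin on $[m,n)$, let $h\in\PX^m$, and let $A$ be an $m$-state. Let $F$ be any family supported in $[m,n)$, with levels $>k$ and $\|F\|_h\le b_k$. Then some $z\in[A]_m$ extending $h$ avoids $F$ and lies outside $(Y)_n$.
\end{itemize}

Our submeasure on $\C$ is
$$\nu(E)=\inf\Big\{\|F\|_\emptyset:E\subseteq\bigcup F\Big\}.$$
Obstacles of kind (a) show that $\nu(E)\le\lambda(0,m)\mu(E)$ for $E\in\C_m$, $m\ge1$. We shall prove that $\nu([\{x\}]_0)\ge3$ for all $x$ and that $\nu$ is exhaustive.

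To control the cost along a point, we attach auxiliary obstacles to a family $F$. Let $F_{>j}$ consist of the members of $F$ released after $j$. Let $K_j(z)$ be the set of vertices named in those members of kind (b) at $j$ which are active at $z$; it depends only on $z\re j$. Put $S_{j+1}(z)=z_j\cap K_j(z)$. Thus $z$ avoids the members of kind (b) at $j$ exactly when $S_{j+1}(z)\subseteq z_{j+1}$.

The family $\Gamma_j$ of \emph{guards} of $F$ at $j$ consists of
\begin{itemize}
\item the obstacle of kind (a) at $j$ with body $Z_j=\{z:\|F_{>j}\|_{z\re(j+1)}>2^{-j}\}$;
\item for each edge $\{x,y\}$ of $G_{2j}$, the obstacle of kind (c) with release time $j$ and trigger $\{z:x,y\in K_j(z),\ |K_j(z)|\le c_j\}$.
\end{itemize}
We omit those with empty trigger, so there are finitely many guards altogether. If $F$ consists of $m$-obstacles, so does $\Gamma_j$ for $j\ge m$.

\begin{claim}\label{guard}
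\begin{itemize}
\item[(i)] $\|\Gamma_j\|_g\le2^{-j}(\|F\|_g+1)$ whenever $|g|\le j$.
\item[(ii)] Suppose that $m<t$, that $\|F\|_{z\re m}\le B_m$, and that $z$ avoids $\Gamma_j$ for $m\le j<t$. Then $\|F\|_{z\re j}\le\|F\|_{z\re m}+2$ for $m\le j\le t$, and $S_t(z)$ is a $t$-state.
\end{itemize}
\end{claim}
\begin{proof}
(i) The mean of $\lambda(|g|,j+1)\|F_{>j}\|_{z\re(j+1)}$ over the $z$ extending $g$ is $\|F_{>j}\|_g$. By Markov's inequality the first guard costs at most $4^{-j}2^j\|F\|_g$. At most $c_j^2$ of the other guards are active at any point, so they cost at most $\varepsilon_j\lambda(0,j)c_j^2=2^{-j}$.

(ii) Obstacles released by time $j$ have the same cost at $z\re j$ and at $z\re(j+1)$. Hence $z\notin Z_j$ gives $\|F\|_{z\re(j+1)}\le\|F\|_{z\re j}+2^{-j}$, and the first assertion follows. It implies $|K_{t-1}(z)|\le2^{t-1}(B_m+2)\le c_{t-1}$. The guards of kind (c) at $t-1$ now make $S_t(z)$ independent in $G_{2t-2}$.
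\end{proof}

\begin{claim}\label{avoid}
Let $k\le m$ and $h\in\PX^m$, and let $A$ be $G_{2m}$-independent with $|A|\le c_m$. Let $F$ be a family supported in $[m,\infty)$, with levels $\ge k$ and $\|F\|_h\le B_k$. Then some $z\in[A]_m$ extending $h$ avoids $F$.
\end{claim}
\begin{proof}
Put $\theta_l=(2^{l+2}c_l)^{-1}$. For every $z$ extending $h$ we \emph{book} pairwise disjoint intervals, by recursion on the level $l\ge k$. At level $l$ at most $c_l$ intervals are booked. They begin after $\max(l,m)$, and their choice depends only on $z\re l$.

Consider the members of $F$ of level $l$ which are active at $z$. If their total weight exceeds $B_l+2$, book nothing. Otherwise there are at most $c_l$ of them, and each has $|I|\ge N_l/(B_l+2)\ge8c_l$. Such an obstacle is \emph{delegated} to an interval booked at a level $l'<l$ if that interval contains at least $\theta_{l'}|I|$ members of $I$.

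Suppose that it is not delegated to any interval. Then at most $\sum_{l'<l}c_{l'}\theta_{l'}|I|\le|I|/2$ members of $I$ lie inside intervals booked so far. At most $2\sum_{l'<l}c_{l'}\le2c_l$ further members meet such an interval, and at most one begins at $m$. Discarding all these leaves at least $c_l$ members.

From the remaining intervals we select one for each undelegated obstacle, pairwise disjointly, as in Roberts's selection lemma. Take an interval with the least right endpoint and assign it to its obstacle. It meets at most one interval of each other obstacle; discard those and repeat. We make these choices by a fixed rule and book the selected intervals. Each is \emph{owned} by the obstacle for which it was selected.

All booked intervals beginning at or before $j$ have level $<j$, so they are determined by $z\re j$. We now construct $z$ in steps, starting from $z\re m=h$. Write $S_m=A$ and $S_j=S_j(z)$ for $j>m$. Whenever a step has produced $z\re j$, the following will hold:
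\begin{itemize}
\item no booked interval contains both $j-1$ and $j$;
\item for $m\le i<j$ we have $S_i\subseteq z_i$, and $z$ avoids $\Gamma_i$ and the members of $F$ of kinds (a) and (c) at $i$.
\end{itemize}
By Claim \ref{guard}, $\|F\|_{z\re j}\le B_k+2$, and $S_j$ is a $j$-state if $j>m$. For all $j\geq m$, therefore, $S_j$ is $G_{2j}$-independent and $|S_j|\le c_j$. There are two kinds of steps.

\setcounter{case}{0}
\begin{case}
No booked interval begins at $j$.
\end{case}
We choose only $z_j$. Let $K$ consist of $S_j$ and the vertices named in the active members of $F$ of kinds (b) and (c) at $j$. Then
$$|K|\le c_j+2(B_j+2)/\varepsilon_j\le3c_j/\varepsilon_j.$$
Every $z_j$ with $z_j\cap K=S_j$ avoids the obstacles of kind (c) at $j$, including the guards. These $z_j$ form a set of measure at least $2^{-3c_j/\varepsilon_j}$.

The members of $F$ of kind (a) at $j$, together with $Z_j$, cost at most $2c_j$ at $z\re j$. So they exclude a set of $z_j$ of measure at most $2c_j4^j/\lambda_j<2^{-3c_j/\varepsilon_j}$. Thus a suitable $z_j$ exists.

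\begin{case}
An interval $[j,n)$ is booked, at level $l$.
\end{case}
Here $j>m$. Let $F'$ consist of
\begin{itemize}
\item the members of $F$ of kinds (a)--(c) supported in $[j,n)$;
\item the guards $\Gamma_i$ for $j\le i<n$;
\item for each member of $F$ of level $>l$ with at least $\theta_l|I|$ intervals inside $[j,n)$, its restriction to those intervals.
\end{itemize}
Since $B_k\le B_l$,
$$\|F'\|_{z\re j}\le\theta_l^{-1}(B_l+2)+2(B_l+3)\le5c_l^2=b_l.$$
Apply $(*)$ to the body of the owner of $[j,n)$, the state $S_j$ and the family $F'$. We obtain $z\re n$ with $S_j\subseteq z_j$ such that every extension avoids the owner and $F'$. In particular it avoids all obstacles delegated to $[j,n)$. The members of kind (b) in $F'$ ensure $S_i\subseteq z_i$ for $j<i<n$, so our requirements are preserved.

\smallskip
The resulting $z$ lies in $[A]_m$ and avoids all members of $F$ of kinds (a)--(c). For each $l\ge k$ the active members of level $l$ have total weight at most $\|F\|_{z\re\max(l,m)}\le B_l+2$. So each of them is an owner or is delegated, and is avoided. Inactive obstacles are avoided trivially.
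\end{proof}

With $k=m=0$, Claim \ref{avoid} gives $\nu([\{x\}]_0)\ge3$. With $k+1$ in place of $k$, it shows that the empty set is $k$-thin on $[m,n)$ whenever $k<m<n$. We turn to exhaustivity.

\begin{claim}\label{cut}
Let $k<m$, and let $F$ be a family of $m$-obstacles with levels $>k$ and $\|F\|_m\le b_k$. There is a family $F^*$ of $m$-obstacles with levels $>k$ and $\|F^*\|_m\le5b_k$ such that, for every $t>m$, every set in $\C_t$ covered by $F$ is covered by the members of $F^*$ ending at or before $t$.
\end{claim}
\begin{proof}
Restrict each member of $F$ of kind (d) to its first $\lceil|I|/2\rceil$ intervals, keep the other members, and add the guards of $F$ at all $j\ge m$. The resulting family $F^*$ costs at most $2b_k+2(b_k+1)\le5b_k$.

Suppose that $z$ avoids the members of $F^*$ ending at or before $t$. It suffices to find $z'$ which avoids $F$ and has $z'\re t=z\re t$. By Claim \ref{guard}, $\|F\|_{z\re t}\le b_k+2$ and $S_t(z)$ is a $t$-state. Let $F'$ consist of the members of $F$ of kinds (a)--(c) supported in $[t,\infty)$, together with the following restrictions. Whenever a member of kind (d) has at least a third of its intervals inside $[t,\infty)$, we take its restriction to these. Then $\|F'\|_{z\re t}\le3(b_k+2)\le B_{k+1}$. By Claim \ref{avoid} some $z'\in[S_t(z)]_t$ extending $z\re t$ avoids $F'$.

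This $z'$ avoids the members of $F$ of kinds (a)--(c); for kind (b) at $t-1$ this is because $S_t(z)\subseteq z'_t$. Consider a member of kind (d). It is avoided if its first $\lceil|I|/2\rceil$ intervals lie below $t$, or if it has a restriction in $F'$. The only other possibility is that $I$ consists of one interval, which begins before $t$. Then its release time is below $t$ and its weight exceeds $N_{k+1}>b_k+2$, so it is inactive at $z'$.
\end{proof}

\begin{claim}\label{local}
Let $k<m<n_i$ with $n_i\to\infty$, and let $\alpha>0$. Let $(E_i)$ be a disjoint sequence of clopen sets not depending on $z\re m$. There are $i$ and a family $R$ of $m$-obstacles with $\|R\|_m<\alpha$ such that $E_i\setminus\bigcup R$ is $k$-thin on $[m,n_i)$.
\end{claim}
\begin{proof}
Suppose not. Call a pair $(A,F)$ as in (\ref{wit}) a \emph{witness} against thinness. A witness for a set is also a witness for each of its supersets.

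We construct infinite sets $J_0\supseteq J_1\supseteq\dots$, $m$-states $A^q$, and families $R_i^q$ of $m$-obstacles for $i\in J_q$, increasing with $q$. We require $\|R^q_i\|_m\le\alpha(1-2^{-q})$ and, writing $E_i^q=E_i\setminus\bigcup R^q_i$, the following:
\begin{itemize}
\item[$(**)$] if $i\in J_q$ and $(A,F)$ is a witness for $E_i^q$ on $[m,n_i)$, then $A$ is $(2m-1)$-adjacent to each of $A^0,\dots,A^{q-1}$.
\end{itemize}
Start with $J_0=\omega$ and $R_i^0=\emptyset$.

At stage $q$ our assumption provides a witness $(A_j,F_j)$ for each $E_j^q$, $j\in J_q$. Take $J\subseteq J_q$ and $s$ from Claim \ref{states}(i), and families $F_j^*$ from Claim \ref{cut}. Shrinking $J$, assume that for each $e$ the cost of the members of $F_j^*$ ending at $e$ converges along $J$ to some $\gamma_e$. Since $\sum_e\gamma_e\le5b_k$, there is $p>m$ with
$$\sum_{e>p}\gamma_e<\delta:=\alpha2^{-q-1}/s.$$
Let $L_j$ consist of the members of $F_j^*$ ending at or before $p$. Put $A^q=A_{\min J}$ and $J_{q+1}=\{i\in J:n_i\ge p\}$.

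Fix $i\in J_{q+1}$ and choose $t\ge p$ with $E_i\in\C_t$. Let $M_j$ consist of the members of $F_j^*$ whose end lies in $(p,t]$. Choose $s$ indices $j\in J\setminus\{i\}$ so large that $n_j\ge t$ and $\|M_j\|_m<\delta$. Add these $s$ families to $R^q_i$ to obtain $R_i^{q+1}$. The bound on the cost holds.

Let $j$ be one of the chosen indices. Since $E_i\in\C_{n_j}$ is disjoint from $E_j$, it is disjoint from $(E_j^q)_{n_j}$. So $F_j$ covers $E_i\cap[A_j]_m$. By Claim \ref{cut}, $L_j\cup M_j$ covers this set too, and hence $L_j$ covers $E_i^{q+1}\cap[A_j]_m$. Both $[A_j]_m$ and $\bigcup L_j$ belong to $\C_p\subseteq\C_{n_i}$, so
$$(E_i^{q+1})_{n_i}\cap[A_j]_m\subseteq\bigcup L_j.$$
If $(A,F)$ is a witness for $E_i^{q+1}$, it follows that $F\cup L_j$ covers $[A\cup A_j]_m$. This family has levels $\ge k+1$ and costs at most $6b_k=B_{k+1}$. Also $|A\cup A_j|\le c_m$. By Claim \ref{avoid}, $A\cup A_j$ is not $G_{2m}$-independent, so $A$ is $2m$-adjacent to $A_j$. This holds for $s$ indices $j\in J$, and thus $A$ is $(2m-1)$-adjacent to $A^q$. Adjacency to $A^0,\dots,A^{q-1}$ is inherited from stage $q$. So $(**)$ is preserved.

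Each $A^q$ comes from a witness at stage $q$. By $(**)$ the $A^q$ are pairwise $(2m-1)$-adjacent, contrary to Claim \ref{states}(ii).
\end{proof}

\begin{claim}\label{exh}
The submeasure $\nu$ is exhaustive.
\end{claim}
\begin{proof}
Let $(E_i)$ be a disjoint sequence in $\C$. We first show:
\begin{itemize}
\item[$(\dagger)$] for $k<m$ and $\alpha>0$ there is $n>m$ such that each $E_i$ with $i\geq n$ has a clopen subset $E_i'$ which is $k$-thin on $[m,n)$ and satisfies $\nu(E_i\setminus E_i')\le\alpha$.
\end{itemize}
Put $\beta=\min\{2^{-m},\alpha/(2\lambda(0,m))\}$. Let $O_{i,n}$ be the set of $h\in\PX^m$ for which there is a family $R$ of $m$-obstacles with $\|R\|_m<\beta$ such that $E_i^h\setminus\bigcup R$ is $k$-thin on $[m,n)$. This condition depends only on $E_i^h$, so $O_{i,n}$ is clopen.

Every $h$ belongs to $\bigcap_{i,n\ge p}O_{i,n}$ for some $p>m$. Otherwise a subsequence of $(E_i^h)$ would contradict Claim \ref{local}. By countable additivity of $\mu$, there is $n>m$ with $\mu(O_{i,n})>1-\beta$ for all $i\ge n$.

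Fix $i\ge n$. Partition $O_{i,n}$ into finitely many clopen sets $W$ on which $E_i^h$ is constant. For each $W$ choose a family $R_W$ as above, with all triggers nonempty. Regard $W$ and $O_{i,n}$ as members of $\C_m$. In each member of $R_W$, intersect the body and the trigger with $W$, and replace the release time $r$ by $\max(r,m)$.

The result is again an obstacle. This needs checking only for kind (d) with $r\le m$. In that case the original trigger is $\Omega$, so $2^{-l}<w<\beta\le2^{-m}$, and $l>m$ as required. Let $R$ be the family of all the modified obstacles. Then
$$\|R\|_\emptyset=\sum_W\lambda(0,m)\mu(W)\|R_W\|_m\le\lambda(0,m)\beta.$$
Put $E_i'=(E_i\cap O_{i,n})\setminus\bigcup R$. Each section of $E_i'$ at an $h\in\PX^m$ is empty or of the form $E_i^h\setminus\bigcup R_W$. So $E_i'$ is $k$-thin on $[m,n)$. Moreover $\nu(E_i\setminus E_i')\le2\lambda(0,m)\beta\le\alpha$. This proves $(\dagger)$.

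Now fix $k$ and put $q=2^kN_k$. Apply $(\dagger)$ successively $q$ times with $\alpha=2^{-k}/q$, each time to the sets obtained in the preceding step. We get $k<m_0<\dots<m_q$ and, for all large $i$, sets $E_i''\subseteq E_i$ which are $k$-thin on every $[m_j,m_{j+1})$ and satisfy $\nu(E_i\setminus E_i'')\le2^{-k}$. The set $(E_i'')_{m_q}$ is the body of an obstacle of level $k$ with trigger $\Omega$, release time $0$ and weight $2\cdot2^{-k}$. Hence $\limsup_i\nu(E_i)\le3\cdot2^{-k}$, and $k$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
We use the following standard fact \cite[393H]{Fr}. If a Boolean algebra carries a strictly positive exhaustive submeasure $\nu$, then its completion in the metric $\nu(a\triangle b)$, with the continuous extensions of $\nu$ and of the Boolean operations, is a Maharam algebra. Let $\B$ be this completion of $\C$ modulo the $\nu$-null sets. Then $|\B|\le|\C|^\omega\le(|X|+2)^\omega$.

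For $x\in X$ put $C_{x,n}=\bigcap_{j\le n}[\{x\}]_j$. Obstacles of kind (b) give $\nu(C_{x,n}\setminus C_{x,n+1})\le2^{-n}$. So the $C_{x,n}$ converge to some $a_x\in\B$, and
$$\nu(a_x)\ge\nu([\{x\}]_0)-2\ge1.$$
If $x\,G_k\,y$ for all $k$, obstacles of kind (c) give $\nu(C_{x,n}\cap C_{y,n})\le\varepsilon_n$ for all $n$. Therefore $a_x\wedge a_y=0$.
\end{proof}

\end{document}
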